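\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Star coloring of graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\Mad}{\mathrm{Mad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{star coloring} of a graph, adjacent vertices get different colors and every path on four vertices gets at least three colors. The largest star chromatic number $\chi_s$ of a graph with no $K_t$ minor was known to be at least $\binom t2$ and at most $O(t^2\log t)$. We determine it asymptotically. With $\alpha=0.319\ldots$ denoting Thomason's constant, we show:
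\begin{enumerate}
\item Every graph with no $K_t$ minor can be star colored with $(\frac\alpha2+o(1))\,t^2\sqrt{\log t}$ colors, even from lists.
\item Some graph with no $K_t$ minor needs $(\frac\alpha2-o(1))\,t^2\sqrt{\log t}$ colors.
\end{enumerate}
The upper bound comes from a partition of the vertices into levels, together with an orientation that is built from the top level down.
\end{abstract}

\section{Introduction}

A proper coloring of a graph $G$ is a \emph{star coloring} if no path on four vertices receives only two colors. The least number of colors in such a coloring is the \emph{star chromatic number} $\chi_s(G)$. The least $k$ such that $G$ can be star colored from any lists of size $k$ is denoted by $\mathrm{ch}_s(G)$; clearly $\chi_s(G)\le \mathrm{ch}_s(G)$. Star colorings go back to Gr\"unbaum \cite{Gru}.

Bu, Cranston, Montassier, Raspaud, and Wang \cite{BCMRW} asked how $\chi_s(G)$ depends on the maximum average degree $\Mad(G)$, and gave conditions under which 4, 5, or 6 colors suffice. These conditions were weakened in \cite{BFK,CP}. Such results must stop below $\Mad(G)=4$, because subdivided complete graphs have $\Mad<4$ and unbounded star chromatic number \cite{Wood}. To go further, one has to bound the average degree of the minors of $G$ as well. Ne\v set\v ril and Ossona de Mendez \cite{NOM} proved that this is enough: $\chi_s$ is bounded on every proper minor-closed class. This raises Hadwiger's question for star coloring. \emph{How many colors does a graph with no $K_t$ minor need?}

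For $t\ge2$, put
$$
D(t)=\sup\left\{\tfrac12\Mad(G)\ :\ G\text{ has no $K_t$ minor}\right\},
$$
and put $D(1)=0$. Thomason found the asymptotics of this function.

\begin{theorem}\cite{Tho}\label{thomason}
$D(t)=(\alpha+o(1))\,t\sqrt{\log t}$, where $\alpha=\max_{x>0}\frac{1-e^{-x}}{2\sqrt x}=0.319\ldots$
\end{theorem}

The orientation argument that originates in \cite{NOM} gives $\chi_s(G)=O(D(t)^2)=O(t^2\log t)$ for graphs with no $K_t$ minor. In the other direction, the largest star chromatic number of a graph of treewidth $t-2$ is $\binom t2$ \cite{FRR,AC}. We know of no better bounds. For related colorings, the logarithmic factor that comes from Theorem~\ref{thomason} is unnecessary. It was reduced for proper colorings in \cite{NPS}, and a linear bound has recently been announced \cite{Lin}. For acyclic colorings, $O(t^2)$ colors suffice \cite{HOQRS}. For star colorings, we show that a factor $\sqrt{\log t}$ is really needed, and we find the exact leading constant.

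\begin{theorem}\label{main}{\ }
\begin{enumerate}
\item[$(i)$] For every $t\ge3$, some graph $G$ with no $K_t$ minor has $\chi_s(G)\ge\sum_{s=3}^t(D(s)-1)$.
\item[$(ii)$] Every graph $G$ with no $K_t$ minor has $\mathrm{ch}_s(G)\le(\frac12+o(1))\,t\,D(t)$, where $o(1)$ depends only on $t$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thomason}, the two bounds agree asymptotically.

\begin{corollary}\label{cor}
Over all graphs with no $K_t$ minor, the maximum of $\chi_s$ and the maximum of $\mathrm{ch}_s$ are both
$$
\left(\tfrac\alpha2+o(1)\right)t^2\sqrt{\log t}=(0.1595\ldots+o(1))\,t^2\sqrt{\log t}.
$$
\end{corollary}

Our colorings come from orientations, as in \cite{NOM,AC}. In an oriented graph, two distinct vertices $x,y$ \emph{conflict} if they are adjacent, or if they have a common neighbor $w$ with $w\to x$ or $w\to y$.

\begin{observation}\label{conflict}
If conflicting vertices always get different colors, then the coloring is a star coloring.
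\end{observation}
Indeed, in a path $v_1v_2v_3v_4$ we may assume that $v_2\to v_3$, and then $v_1$ and $v_3$ conflict.

We will arrange the vertices in levels and color from the top down. A vertex has fewer than $t$ neighbors far above it, and nearly all of its conflicts with earlier vertices are out-neighbors of those. This already gives about $tD(t)$ colors. To save the factor 2, we show that a vertex that is firmly attached to $s$ suitable vertices above it needs out-degree only about $D(t-s)$.

We use Hakimi's theorem \cite{Hak} that every graph $H$ has an orientation with all out-degrees at most $\lceil\Mad(H)/2\rceil$. We also use two results of Norin and Postle. They are Theorem~3.2 and a special case of Corollary~7.2 in the arXiv version of \cite{NP}.

\begin{theorem}\cite{NP}\label{np}
There is a constant $C$ such that the following hold for all large $t$ and every nonempty graph $G$ with no $K_t$ minor.
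\begin{enumerate}
\item[$(i)$] If $G$ is bipartite with sides $A$ and $B$, then
$$|E(G)|\le Ct\sqrt{\log t}\sqrt{|A||B|}+(t-2)|V(G)|.$$
\item[$(ii)$] There is a nonempty set $X\subseteq V(G)$ with $|X|\le t\log^2t$ such that at most $Ct(\log t)^{1/3}$ vertices outside $X$ have a neighbor in $X$.
\end{enumerate}
\end{theorem}

Section~\ref{seclower} proves Theorem~\ref{main}~$(i)$. Section~\ref{seclevels} constructs the levels, and Section~\ref{secupper} uses them to prove Theorem~\ref{main}~$(ii)$. Section~\ref{secconc} states two open problems.

\paragraph{Some notation:}
Graphs are finite and simple, and logarithms are natural. The \emph{density} of a graph $H$ is $|E(H)|/|V(H)|$. A \emph{cherry} is a path $xwy$, with \emph{ends} $x,y$ and \emph{middle} $w$. In Sections~\ref{seclevels} and~\ref{secupper}, $t$ is sufficiently large, $G$ is a graph with no $K_t$ minor, and all asymptotic notation is for $t\to\infty$, uniformly in $G$. There we write
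$$
D=D(t),\qquad \ell=\log t,\qquad T=\lceil t^{7/5}\rceil,\qquad J=\lceil t^{1/10}\rceil .
$$

\section{Graphs with no $K_t$ minor: the lower bound}\label{seclower}

We follow the idea of the bounded-treewidth examples of Albertson \emph{et al.} \cite{AC}, but at each step we attach a graph that is as dense as possible.

\medskip\noindent\textbf{Proof of Theorem~\ref{main} $(i)$.}
For $3\le s\le t$, let $H_s$ be a graph with no $K_s$ minor and density at least $D(s)-1$. We build $G$ together with a family of cliques called \emph{stems}. Initially $G$ is empty and the only stem is $\emptyset$. For $i=0,\dots,t-3$ in turn, and for each stem $K$ of size $i$, add $t^4$ disjoint copies of $H_{t-i}$ and join each of them completely to $K$. For every vertex $v$ in these copies, declare $K\cup\{v\}$ a stem. The join of $K_i$ and $H_{t-i}$ has no $K_t$ minor, and $G$ is obtained by gluing such joins along cliques. Hence $G$ has no $K_t$ minor.

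Consider a star coloring $c$ of $G$. Since $D(s)\le s^2$, we may assume that it uses at most $t^3$ colors. Call a neighbor $u$ of $v$ \emph{solitary for $v$} if no other neighbor of $v$ has color $c(u)$. Let $C(v)$ be the set of colors of the vertices that are solitary for $v$. On every edge, one end is solitary for the other, since otherwise the edge is the middle edge of a 2-colored path on four vertices.

Let $K$ be a stem of size $i\le t-3$. Fewer than $t^4$ vertices are solitary for a vertex of $K$, so some copy $H$ of $H_{t-i}$ attached to $K$ contains none of them. Each $u\in K$ is adjacent to all of $H$, so no color of $C(u)$ appears on $H$. By averaging over the edges of $H$, some $v\in V(H)$ has at least $D(t-i)-1$ solitary neighbors in $H$. Their colors are distinct, belong to $C(v)$, and lie outside $\bigcup_{u\in K}C(u)$. Starting from $K=\emptyset$ and repeatedly replacing $K$ by $K\cup\{v\}$, we find at least $\sum_{s=3}^t(D(s)-1)$ colors.
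\hfill$\Box$

\section{Graphs with no $K_t$ minor: a partition into levels}\label{seclevels}

We first bound the size of a well-spread family of cherries. The proof contracts small connected sets to make a minor that is too dense, in the spirit of \cite{KO,KS}. Put $\eta=\ell^{-5}$, and note that every fixed power of $\eta$ is $t^{-o(1)}$.

\begin{lemma}\label{cherries}
Let $N\ge t^{7/5}$ and $S\subseteq V(G)$. Let $\cP$ be a family of cherries with ends in $S$, no two with the same pair of ends, such that every vertex lies in at most $N$ of them. Then $|\cP|\le\eta N|S|$.
\end{lemma}

\begin{proof}
Let $n=|S|$, and suppose that $|\cP|>\eta Nn$. Let $b=16D/\eta$, and let $Z$ be the set of vertices with at least $b$ neighbors in $S$. Counting the edges of $G[S\cup Z]$ gives $b|Z|/2\le D(n+|Z|)$, so $|Z|\le\eta n/4$. Discard the cherries with middle in $Z$. Then, as long as some vertex is an end of at least one but fewer than $\eta N/4$ cherries, discard these cherries. At least $\eta Nn/2$ cherries remain.

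Partition $V(G)$ uniformly at random into $V_1,V_2,V_3,V_4$. Suppose that $x$ is an end of $p\ge\eta N/4$ remaining cherries. Any other vertex lies in at most $b+1$ of them. So the number of them whose other two vertices lie in $V_i$ has mean $p/16$ and variance $O(pb)$. Call $x$ \emph{good} if this number is at least $\eta^2N$ both for $i=3$ and for $i=4$. Since $b=o(p)$, Chebyshev's inequality shows that $x$ is good with probability $1-o(1)$.

Let $\cP_0$ consist of the remaining cherries whose middle is in $V_2$ and whose ends are good and in $V_1$. Each remaining cherry belongs to $\cP_0$ with probability $\frac1{64}-o(1)$, so we can fix a partition with $|\cP_0|\ge\eta^2Nn$. Let $X$ be the set of ends of the cherries in $\cP_0$. Put $\Delta=\sqrt N\ge t^{7/10}$ and $L=\lfloor t^{1/3}\rfloor$.

\claim{1} By contracting some vertices of $V_2$ into neighbors in $X$, and deleting vertices and edges, we can obtain a bipartite graph on $X$ with maximum degree at most $\Delta$ and at least $\eta^3\Delta n$ edges.

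\smallskip
For each middle $w$ of $\cP_0$, let $p(w)\le N$ be the number of cherries of $\cP_0$ through $w$, and let $r(w)=\lceil p(w)/(4\Delta)\rceil\le\Delta/2$. We build a graph $F$ on $X$, starting with no edges. Call a vertex \emph{open} if its degree in $F$ is at most $\Delta/2$. Suppose that an unused middle $w$ has an open neighbor $x$, and $r(w)$ further open neighbors that are not adjacent to $x$ in $F$. Then we \emph{use} $w$: we contract it into $x$ and add these $r(w)$ edges to $F$. All degrees in $F$ remain at most $\Delta$.

When no step is possible, let $e=|E(F)|$. In $\cP_0$, at most $4\Delta e$ cherries have a used middle. At most $(4e/\Delta)N=4\Delta e$ have an end that is not open, and at most $e$ have ends adjacent in $F$. Now let $w$ be unused. Each open neighbor of $w$ is nonadjacent in $F$ to at most $r(w)-1$ others. Hence $w$ has at most $\Delta/2+r(w)\le\Delta$ open neighbors, and they form at most $\Delta(r(w)-1)/2\le p(w)/8$ nonadjacent pairs. Altogether, $|\cP_0|\le9\Delta e+|\cP_0|/8$. A bipartite subgraph of $F$ with at least $e/2$ edges proves Claim~1. We call its sides $X_3$ and $X_4$.

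\claim{2} Let $i\in\{3,4\}$ and $\beta\in\{\eta^3,\eta^9\}$. Let $B$ be any bipartite graph with at least $\beta\Delta n$ edges in which one side is $X_i$. Suppose that its degrees are at most $\Delta$ on $X_i$ and at most $L\Delta$ on the other side. Then there are disjoint $L$-subsets of $X_i$, called \emph{groups}, such that the sizes of their neighborhoods in $B$ sum to at least $\beta^2\eta^3\Delta n$. Moreover, the groups can be made connected in $G$ by adding pairwise disjoint subsets of $V_i$.

\smallskip
Let $X'$ be the set of vertices of $X_i$ with degree at least $\beta\Delta/2$ in $B$; then $|X'|\ge\beta n/2$. Suppose that we have built $g$ groups, each using at most $L+1$ vertices of $V_i$, and that $gL<\beta\eta^2n/16$. At least $\beta n/4$ vertices of $X'$ are in no group. They are good, so they are ends of at least $\beta\eta^2Nn/4$ cherries whose other two vertices lie in $V_i$. At most $2gLN<\beta\eta^2Nn/8$ of these cherries meet a used vertex of $V_i$. So some $y\in S\cap V_i$ is an end of at least $\beta\eta^2N/8$ of the others. Their other ends are distinct, and we call them \emph{candidates}.

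Choose $L$ candidates in turn, so that each has at least $\beta\Delta/4$ neighbors in $B$ that are not neighbors of the earlier choices. This is possible. The earlier choices have at most $L\Delta$ neighbors, which meet at most $L^2\Delta^2$ edges of $B$. So the number of candidates that fail is at most
$$4L^2\Delta/\beta\le Nt^{-1/30+o(1)}<\beta\eta^2N/8.$$
The chosen vertices form a new group, connected through $y$ and at most $L$ middles, and it has at least $L\beta\Delta/4$ neighbors in $B$. We stop when $gL\ge\beta\eta^2n/16$, and Claim~2 follows.

\medskip
Apply Claim~2 with $i=3$ and $\beta=\eta^3$ to the graph of Claim~1, and contract the groups. We get a bipartite graph between these groups and $X_4$ with at least $\eta^9\Delta n$ edges. The groups have degree at most $L\Delta$, and the vertices of $X_4$ have degree at most $\Delta$. Apply Claim~2 to this graph with $i=4$ and $\beta=\eta^9$, and contract the new groups. Since $V_1,\dots,V_4$ are disjoint, the groups are the vertices of a minor of $G$. This minor has at most $n/L$ vertices and at least $\eta^{21}\Delta n$ edges. Its density is at least $\eta^{21}\Delta L\ge t^{31/30-o(1)}>D$, a contradiction.
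\end{proof}

Put $R=3^{J+1}t$ and $M=t^5R$. Form $G^+$ from $G$ by joining every two vertices that are connected in $G$ by $M$ internally disjoint paths of length at most $R$.

\begin{observation}\label{plus}
No subgraph of $G^+$ with at most $t^2$ vertices has a $K_t$ minor. In particular, every clique of $G^+$ has fewer than $t$ vertices.
\end{observation}
Indeed, $M>t^2+t^4R$, so we can greedily replace the new edges of such a subgraph by paths and obtain a subdivision of it in $G$.

\medskip
We now construct the levels. Rule (R4) below resembles the closure operations of \cite{Dra}.

\begin{lemma}\label{levels}
We can give each vertex $x$ of $G$ a \emph{level} $h(x)\in\{0,1,2,\dots\}$ so that:
\begin{enumerate}
\item[P1.] Each vertex $x$ has fewer than $T$ neighbors of level at least $h(x)$, and fewer than $2t$ neighbors of level at least $h(x)+2$.
\item[P2.] For each vertex $x$ and each $j\ge h(x)$, fewer than $T$ vertices $y\ne x$ of level $j$ share with $x$ a neighbor of level at most $j+1$.
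\item[P3.] If two vertices of level at least $j$ are joined by a path of length at most $R$ whose internal vertices all have level less than $j-J$, then they are adjacent in $G^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with all levels equal to 0, and with empty families $\cP_j$ and $\cQ_j$ for all $j\ge0$. At any moment, let $U_j$ be the set of vertices of level at least $j$, and let $n_j=|U_j|$. We apply the following rules, with any index $j\ge0$, for as long as possible.
\begin{enumerate}
\item[(R1)] If $h(x)=j$ and $x$ has at least $T$ neighbors in $U_j$, raise $x$ to level $j+2$.
\item[(R2)] If $h(x)\le j-2$ and $x$ has at least $2t$ neighbors in $U_j$, raise $x$ to level $j-1$.
\item[(R3)] Suppose that $h(x)\le j$ and that there are $T$ cherries $xwy$ with distinct ends $y$, each with $h(y)=j$ and $h(w)\le j+1$. Add them to $\cP_j$. Then raise to level $j+2$ every vertex of these cherries that now lies in at least $T$ members of $\cP_j$. In particular, $x$ is raised.
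\item[(R4)] Suppose that a path of length between 2 and $R$ has its ends in $U_j$, that all its internal vertices have level less than $j-J$, and that fewer than $M$ members of $\cQ_j$ have the same ends. Add it to $\cQ_j$, and raise its internal vertices to level $j-J$.
\end{enumerate}
Levels never decrease, so the paths in $\cQ_j$ are internally disjoint. Thus P1--P3 hold when no rule applies. Every step raises some vertex, so it suffices to show that the levels stay bounded.

Fix a moment between two steps. For each rule and each index $j$, we count the vertices whose most recent rise was caused by that rule with that index.

For (R1), these vertices lie in $U_j$ and have degree at least $T$ in $G[U_j]$. There are at most $2Dn_j/T\le\eta n_j$ of them.

For (R2), they form a set $A$ disjoint from $U_j$, and each has at least $2t$ neighbors in $U_j$. By Theorem~\ref{np}~$(i)$, we have $|A|\le n_j+C\sqrt{\ell|A|n_j}$. Hence $|A|=O(\ell)\,n_j$.

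For (R3), a vertex of level at least $j+2$ enters no new member of $\cP_j$. So every vertex lies in fewer than $2T$ members, and no two members have the same ends. All ends lie in $U_j$. Lemma~\ref{cherries} gives $|\cP_j|\le2\eta Tn_j$, so at most $3|\cP_j|/T\le6\eta n_j$ vertices are counted.

For (R4), at most $n_j$ members of $\cQ_j$ have an internal vertex in $U_j$. The pairs of ends of the other members are the edges of a minor of $G$ on $U_j$. So $|\cQ_j|\le(1+MD)n_j$, and at most $t^7R^2n_j$ vertices are counted.

Let $\lambda=\ell^2$ and $\Psi=\sum_x\lambda^{h(x)}$. Note that $\sum_{j\ge0}\lambda^jn_j\le2\Psi$. The vertices that were never raised contribute at most $|V(G)|$ to $\Psi$, so
$$
\Psi\le|V(G)|+\Big(7\eta\lambda^2+O(\ell)\lambda^{-1}+t^7R^2\lambda^{-J}\Big)\sum_{j\ge0}\lambda^jn_j\le|V(G)|+o(1)\Psi .
$$
Thus $\Psi\le2|V(G)|$ at all times, and the levels are bounded.
\end{proof}

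\section{Graphs with no $K_t$ minor: the upper bound}\label{secupper}

We begin with a lemma that is independent of the levels. It says that a graph which is well attached to an $s$-clique cannot be much denser than $D(t-s)$. Put $\kappa=t\ell^{1/4}$, so that $\kappa=o(D)$.

\begin{lemma}\label{local}
Fix $\varepsilon>0$. Let $F$ be a graph with no $K_t$ minor and with $V(F)=Y\,\dot\cup\,Q$, where $|Y|\le t\ell^2$ and $Q$ is a clique. Let $B\subseteq Y$, and suppose that:
\begin{enumerate}
\item[(a)] each vertex of $B$ is adjacent to all but at most $t^{0.91}$ vertices of $Q$;
\item[(b)] $Y$ has an ordering, starting with $B$, in which each vertex of $Y\setminus B$ has at least $\kappa$ earlier neighbors.
\end{enumerate}
Then every subgraph of $F[Y]$ has density at most $\theta=(1-|Q|/t+\varepsilon)D$.
\end{lemma}

\begin{proof}
Suppose not, and let $H$ be a minimal subgraph of $F[Y]$ with density greater than $\theta$. Its minimum degree exceeds $\theta\ge\varepsilon D\ge\kappa$. Let $Q'$ be the set of vertices of $Q$ with at most $t^{0.98}$ non-neighbors in $B$. By (a), we have $|Q\setminus Q'|\le t^{0.93}\ell^2=o(t)$. Put $s=t-|Q'|\ge1$. Theorem~\ref{thomason} gives
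$$D(s)\le(s/t+o(1))D=(1-|Q|/t+o(1))D.$$

Choose disjoint sets $S_1,\dots,S_{50}\subseteq Y$ at random, by placing each vertex independently in each of them with probability $\ell^{-1/8}$. By the Chernoff bound and Markov's inequality, we can fix them so that:
\begin{itemize}
\item each vertex of $H$ has at least $2t$ neighbors in each $S_i$;
\item each vertex of $Y\setminus B$ has at least $2t$ earlier neighbors in each $S_i$;
\item only a fraction $o(1)$ of the edges of $H$ meet $\bigcup_iS_i$.
\end{itemize}
Then $H-\bigcup_iS_i$ has density greater than $D(s)$, so it has a $K_s$ minor. We enlarge the $s$ branch sets in 50 rounds, using only $S_i$ in round $i$, until each of them has an edge to every vertex of $Q'$.

At the start of a round, consider a branch set, and let $Z$ be the set of vertices of $Q'$ that have no neighbor in it. Call a vertex of $B$ \emph{bad} for this branch set if it has more than $t^{-0.02}|Z|$ non-neighbors in $Z$. By the choice of $Q'$, fewer than $t$ vertices are bad for it.

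Give each branch set a token. In round $i$, place the tokens on distinct vertices of $S_i$, each one adjacent to its branch set and not bad for it. Then, as long as some token is outside $B$, take the token that is latest in the ordering. Move it to an earlier neighbor in $S_i$ that is unoccupied and is not bad for its branch set. At every placement or move, there are at least $2t$ options, of which fewer than $t$ are occupied and fewer than $t$ are bad. A vacated vertex is later than all the tokens, so it is never visited again. Hence the tokens trace disjoint paths, and we add these paths to the branch sets.

Each path ends at a vertex of $B$ that is not bad for its branch set. So each round divides $|Z|$ by at least $t^{0.02}$. Since $|Q'|<t$, all sets $Z$ are empty after 50 rounds. The $s$ branch sets and the vertices of $Q'$ now form a $K_t$ minor of $F$, a contradiction.
\end{proof}

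Fix levels as in Lemma~\ref{levels}. Call an edge of $G$ \emph{near} if the levels of its ends differ by at most 1.

\begin{lemma}\label{clumps}
There is a partition of $V(G)$ into sets, called \emph{clumps}, with the following properties, where an edge is \emph{inner} if it is near and both its ends lie in one clump.
\begin{enumerate}
\item[(a)] Each clump has at most $t\ell^2$ vertices, and its inner edges form a connected graph on it of diameter at most $3\ell^2$.
\item[(b)] The edges that are not inner can be oriented with all out-degrees $o(D)$, so that every edge that is not near points to its higher end.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct the edges that are not near upward. By P1, each vertex gets fewer than $2t$ out-edges in this way. Apply Theorem~\ref{np}~$(ii)$ to the graph of near edges, obtaining a set $X$. Direct the near edges with exactly one end in $X$ away from $X$.

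In the graph of near edges on $X$, repeatedly delete a vertex of degree less than $t$, direct its remaining edges away from it, and make it a clump by itself. The components that are left become clumps as well. Each has minimum degree at least $t$ and at most $t\ell^2$ vertices, so it has diameter at most $3\ell^2$. Now delete $X$ and repeat. In the end, every out-degree is at most $3t+Ct\ell^{1/3}=o(D)$.
\end{proof}

Fix these clumps and this partial orientation. By (a), the levels within a clump differ by at most $3\ell^2\le J$.

For $0\le i\le J$ and a vertex $x$, let $W_i(x)$ be the set of vertices $y$ such that $h(y)\ge h(x)+3J$ and some path from $x$ to $y$ of length at most $3^it$ has all its internal vertices at levels less than $h(x)-J$. These sets increase with $i$, and $W_0(x)$ contains every neighbor of $x$ of level at least $h(x)+3J$. For a clump $X$, let $W_i(X)=\bigcup_{x\in X}W_i(x)$.

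\begin{observation}\label{reach}
Let $X$ be a clump and let $0\le i\le J$.
\begin{enumerate}
\item[(a)] In $G^+$, each $x\in X$ is adjacent to all of $W_i(x)$, and $W_i(X)$ is a clique disjoint from $X$. In particular, $|W_i(X)|<t$.
\item[(b)] If $i<J$, $u,y\in W_i(X)$, and $h(y)\ge h(u)+3J$, then $y\in W_{i+1}(u)$.
\end{enumerate}
\end{observation}

\begin{proof}
The first assertion is P3 with $j=h(x)$. Let $j_0$ be the highest level in $X$. All vertices of $W_i(X)$ have level at least $j_0+2J$. Any two of them are joined, by way of $X$, by a path of length at most $2\cdot3^it+3\ell^2\le3^{i+1}t\le R$ whose internal vertices have level at most $j_0$. This gives (b). With P3 and Observation~\ref{plus}, it also gives the rest of (a).
\end{proof}

We need to measure sets of vertices in such a way that no single level counts for much. Put $q=\sqrt t$ and $\varphi(k)=q\log(1+k/q)$. For $Z\subseteq V(G)$, let
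$$
\Phi(Z)=\sum_{j\ge0}\varphi\big(|\{z\in Z:h(z)=j\}|\big).
$$
Then $\Phi$ is increasing under inclusion, and $\Phi(Z)\le|Z|$. If $|Z|<t$, then each level contributes at most $q\ell$ to $\Phi(Z)$.

Fix an integer $m\ge2$, independent of $t$, and put $\theta_a=(m+1-a)D/m$ for $0\le a\le m-1$. Given an orientation of the inner edges, let $A_a$ be the set of vertices with more than $\theta_a$ inner out-edges.

\begin{lemma}\label{orient}
The inner edges can be oriented so that $A_0=\emptyset$ and
$$
\Phi(W_0(x)\cap A_a)\le\frac{at}m+2t^{0.9}\qquad\text{for all $x\in V(G)$ and $1\le a\le m-1$.}
$$
\end{lemma}

\begin{proof}
For $1\le a\le m-1$, call a vertex $x$ \emph{$a$-saturated with index $i$}, where $0\le i\le J$, if
$$
\Phi(W_i(x)\cap A_a)\ge\frac{at}m+\frac{it}J .
$$
Call $x$ \emph{$a$-saturated} if this holds for some $i$. Since $|W_J(x)|<t$, the index is always less than $J$.

We orient the clumps one at a time, in nonincreasing order of their highest levels. When we reach a clump $X$, all clumps that meet $W_J(X)$ have been oriented, so it is already determined which vertices of $X$ are $a$-saturated. We maintain the following invariant:
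\begin{equation}\tag{$*$}
\text{in the oriented clumps, no vertex is in $A_0$, and no $a$-saturated vertex is in $A_a$.}
\end{equation}
Let $X$ be the next clump. In the two claims below, we fix $a$ and write $Q_i=W_i(X)\cap A_a$.

\claim{1} For $0\le i<J$, we have $\Phi(Q_i)\le at/m+it/J+2t^{0.9}$.

\smallskip
We may assume that $Q_i\ne\emptyset$. Let $u$ be a vertex of $Q_i$ of least level. By $(*)$, it is not $a$-saturated. By Observation~\ref{reach}~(b), the vertices of $Q_i$ of level at least $h(u)+3J$ lie in $W_{i+1}(u)\cap A_a$. The other vertices of $Q_i$ occupy at most $3J$ levels. Hence
$$\Phi(Q_i)\le\frac{at}m+\frac{(i+1)t}J+3Jq\ell .$$
Since $t/J+3Jq\ell\le2t^{0.9}$, Claim~1 follows.

\claim{2} Suppose that $X$ has an $a$-saturated vertex. Then $G^+$ has a clique $Q$, disjoint from $X$ and with $|Q|\ge at/m-o(t)$, such that every $a$-saturated vertex of $X$ is adjacent in $G^+$ to all but at most $t^{0.91}$ vertices of $Q$.

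\smallskip
Let $i_0$ be the least index with which a vertex of $X$ is $a$-saturated. Then $\Phi(Q_{i_0})\ge at/m$. Call a level \emph{crowded} if it contains more than $q\ell$ vertices of $Q_J$, and let $Q$ consist of the vertices of $Q_{i_0}$ whose level is not crowded. For $k>q\ell$ we have $\varphi(k)\le k\log(1+\ell)/\ell$. Since $|Q_J|<t$, the crowded levels contribute $o(t)$ to $\Phi(Q_J)$, and hence to $\Phi(Q_{i_0})$. Thus $|Q|\ge\Phi(Q)\ge at/m-o(t)$. By Observation~\ref{reach}~(a), $Q$ is a clique of $G^+$ disjoint from $X$.

Let $x\in X$ be $a$-saturated with index $i\ge i_0$, and put $Z=W_i(x)\cap A_a$. Both $Q$ and $Z$ are subsets of $Q_i$, and Claim~1 gives $\Phi(Q_i)-\Phi(Z)\le2t^{0.9}$. For $1\le k\le q\ell$ we have $\varphi(k)-\varphi(k-1)\ge1/(1+\ell)$. So each vertex of $Q\setminus Z$ accounts for at least $1/(1+\ell)$ of this difference. Therefore $|Q\setminus Z|\le2(1+\ell)t^{0.9}\le t^{0.91}$. As $x$ is adjacent in $G^+$ to all of $Z$, Claim~2 follows.

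\medskip
We now partition $X$ into $Y_{m-1},\dots,Y_1,Y_0$, in this order. For $a\ge1$, start $Y_a$ with the set $B_a$ of all $a$-saturated vertices of $X$ that have not yet been placed. Then keep adding unplaced vertices that have at least $\kappa$ inner edges to the current set $Y_a$, for as long as possible. The vertices that are left at the end form $Y_0$. For $b<a$, direct the inner edges between $Y_b$ and $Y_a$ toward $Y_a$. This gives each vertex fewer than $m\kappa=o(D)$ out-edges.

Suppose that $a\ge1$ and $Y_a\ne\emptyset$, so that $B_a\neq\emptyset$. Take $Q$ from Claim~2. By Observation~\ref{plus}, the graph $G^+[Y_a\cup Q]$ has no $K_t$ minor. We apply Lemma~\ref{local} to it, with $B=B_a$ and $\varepsilon=1/(2m)$. It follows that every subgraph of $G[Y_a]$ has density at most
$$
\Big(1-\frac am+\frac1{2m}+o(1)\Big)D=\theta_a-\Big(\frac1{2m}-o(1)\Big)D .
$$
This bound also holds for $a=0$, because every subgraph of $G$ has density at most $D$. By Hakimi's theorem, we can orient the inner edges within each $Y_a$ so that each vertex of $Y_a$ has at most $\theta_a$ inner out-edges in total. Every $a$-saturated vertex of $X$ lies in some $Y_b$ with $b\ge a$, and $\theta_b\le\theta_a\le\theta_0$. Hence $(*)$ is maintained.

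When all clumps have been oriented, the lemma follows from $(*)$ and the case $i=0$ of Claim~1.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main} $(ii)$.}
Orient $G$ by Lemmas~\ref{clumps} and~\ref{orient}. We color the vertices greedily from their lists, in nonincreasing order of level, giving different colors to conflicting vertices. By Observation~\ref{conflict}, it suffices to bound, for each $x$, the number of vertices $y$ that conflict with $x$ and have $h(y)\ge h(x)$.

By P1, fewer than $T$ such vertices are adjacent to $x$. Each of the others has a common neighbor $w$ with $x$ such that $w\to x$ or $w\to y$. No edge points down by more than one level, so in both cases $h(w)\le h(y)+1$.

\begin{enumerate}
\item[\emph{Case 1}:] $h(w)<h(x)+3J$.

By P2, fewer than $(4J+1)T$ such vertices $y$ have level at most $h(x)+4J$. Any two of the remaining ones are joined by a path of length at most 4 whose internal vertices have level less than $h(x)+3J$. By P3 they form a clique of $G^+$, so there are fewer than $t$ of them. This case contributes $O(t^{3/2})$ vertices.

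\item[\emph{Case 2}:] $h(w)\ge h(x)+3J$.

Here $x\to w$, so $w\to y$. Also $w\in W_0(x)$, and $|W_0(x)|<t$. By Lemma~\ref{clumps}~(b), the edges $wy$ that are not inner contribute $o(tD)$ vertices. So assume that $wy$ is inner.

Call a level \emph{busy} if it contains more than $q/\ell$ vertices of $W_0(x)$. There are at most $\ell\sqrt t$ busy levels. If $h(w)=j$, then $h(y)\in\{j-1,j,j+1\}$. So, by P2, the vertices $w$ of any one level give fewer than $3T$ vertices $y$. The busy levels therefore contribute at most $3T\ell\sqrt t=o(t^2)$ vertices.

Let $W$ be the set of vertices of $W_0(x)$ whose level is not busy. For $k\le q/\ell$ we have $\varphi(k)\ge(1-1/\ell)k$. Hence Lemma~\ref{orient} gives $|W\cap A_a|\le at/m+o(t)$ for $1\le a\le m-1$. Since $A_0=\emptyset$, a vertex that lies in exactly $p$ of the sets $A_1\subseteq\dots\subseteq A_{m-1}$ has at most $(p+2)D/m$ inner out-edges. So the number of inner edges with tail in $W$ is at most
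$$
\frac{2D}m|W|+\frac Dm\sum_{a=1}^{m-1}|W\cap A_a|\le\Big(\frac2m+\frac{m-1}{2m}+o(1)\Big)tD .
$$
\end{enumerate}

In total, at most $(\frac12+\frac3{2m}+o(1))\,tD$ colors are forbidden at $x$. Thus, for every fixed $m$ and all large $t$, we have $\mathrm{ch}_s(G)\le(\frac12+\frac2m)\,tD$. Since $m$ is arbitrary, the theorem follows.
\hfill$\Box$

\section{Conclusion}\label{secconc}

Let $f(t)$ be the largest star chromatic number of a graph with no $K_t$ minor. We have shown that
$$
f(t)=(1+o(1))\sum_{s\le t}D(s).
$$
So, asymptotically, star coloring these graphs is governed by the largest average degrees of the graphs with no $K_s$ minor, for all $s\le t$ together. The proof needs $t$ to be large, and it gives no new bound for planar graphs. Our error term is only $o(t^2\sqrt{\log t})$.

\begin{problem}
Is $f(t)=\sum_{s\le t}D(s)+O(t^2)$?
\end{problem}

The construction of Section~\ref{seclower} removes the vertices of $K_t$ one at a time. For an excluded minor that is not complete, the choice of the vertices to remove should matter.

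\begin{problem}
Given a large graph $H$, what is the asymptotic value of the largest star chromatic number of a graph with no $H$ minor?
\end{problem}

\end{document}
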